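\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\od}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the moment criterion]{A short proof of the moment criterion for positive self-similar Markov processes}
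\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{MSC2020 subject classification.} Primary 60G18; secondary 60G51, 60G44.}

\begin{abstract}
Chaumont, Le\.zaj and Palmowski recently showed that a positive self-similar Markov process $X$ has a finite moment of order $\beta>0$ exactly when the L\'evy process $\xi$ in its Lamperti representation has a finite exponential moment of that order. We give a short proof of their theorem in full, including the process issued from the origin and the formula for integer moments. Sufficiency comes from comparing Dynkin's formula for two powers of $e^{\xi}$, and necessity from a single large jump of $\xi$. The argument also yields, for index one, the uniform bound $\E_xX_t^\beta\leq K(x+t)^\beta$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lamperti \cite{Lamperti}, every positive self-similar Markov process is, until it hits zero, the exponential of a L\'evy process run on a random clock. The exponential moments of a L\'evy process can be read from its L\'evy measure, so it is natural to ask whether their finiteness survives the change of clock.

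A positive self-similar Markov process (pssMp) of index $\alpha>0$ is a standard Markov process $(X,(\P_x)_{x>0})$ in $[0,\infty)$ such that, for all $c,x>0$, the law of $(c^{-1}X_{c^\alpha t})_{t\geq0}$ under $\P_{cx}$ is $\P_x$. We take the origin to be absorbing. Passing to $X^\alpha$, we may and do suppose that $\alpha=1$. The Lamperti representation then takes the following form. There is a L\'evy process $(\xi,\PP)$ issued from $0$, possibly sent to $-\infty$ at an independent exponential time, such that, with
\[
Z_s=xe^{\xi_s},\qquad A_s=\int_0^sZ_u\ud u,\qquad \tau_t=\inf\{s\geq0:A_s>t\},\qquad \zeta=A_\infty,
\]
the measure $\P_x$ is the law of the process
\begin{equation}\label{eq:lamperti}
X_t=Z_{\tau_t}\quad\text{for }t<\zeta,\qquad X_t=0\quad\text{for }t\geq\zeta.
\end{equation}
Here $e^{-\infty}=0$. For $p,\beta,\lambda>0$ we write
\[
\psi(p)=\log\EE e^{p\xi_1}\in(-\infty,\infty]\qquad\text{and}\qquad V_\beta^{(x)}(\lambda)=\int_0^\infty e^{-\lambda t}\,\E_xX_t^\beta\ud t.
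\]
The phrase \emph{$\P_0$ exists} has its usual meaning, which is also the one used in \cite{CLP}: as $x\to0^+$, the laws $\P_x$ converge weakly on the Skorokhod space to a law $\P_0$ under which $X$ is not identically zero and is Markov, with the same transition probabilities from points of $(0,\infty)$.

Our purpose is to give a short proof of the main result of Chaumont, Le\.zaj and Palmowski \cite[Theorem 1.1]{CLP}.

\begin{theorem}\label{thm:moments}
Let $X$ and $\xi$ be related by \eqref{eq:lamperti} and let $\beta>0$. The following are equivalent:
\begin{enumerate}[label={{\rm(\arabic*)}}]
\item\label{it:X} $\E_xX_t^\beta<\infty$ for some (equivalently, all) $x>0$ and $t>0$;
\item\label{it:V} $V_\beta^{(x)}(\lambda)<\infty$ for some (equivalently, all) $x>0$ and $\lambda>0$;
\item\label{it:xi} $\EE e^{\beta\xi_t}<\infty$ for some (equivalently, all) $t>0$.
\end{enumerate}
If $\limsup_{t\to\infty}\xi_t=\infty$ a.s.\ and $\xi$ is not a compound Poisson process, two more conditions may be added to the list:
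\begin{enumerate}[label={{\rm(\arabic*)}},start=4]
\item\label{it:X0} $\P_0$ exists and $\E_0X_t^\beta<\infty$ for some (equivalently, all) $t>0$;
\item\label{it:V0} $\P_0$ exists and $V_\beta^{(0)}(\lambda)<\infty$ for some (equivalently, all) $\lambda>0$.
\end{enumerate}
Finally, let $n\geq1$ be an integer. If $\xi$ is not killed, $\zeta=\infty$ a.s.\ and $\EE e^{(n+1)\xi_1}<\infty$, then
\begin{equation}\label{eq:integer}
\E_xX_t^n=x^n+\sum_{k=1}^n\frac{\psi(n)\cdots\psi(n-k+1)}{k!}\,x^{n-k}t^k,\qquad t>0,
\end{equation}
for every $x>0$, and also for $x=0$ if $\P_0$ exists.
\end{theorem}

Most of the work in \cite{CLP} goes into the implication \ref{it:xi}$\,\Rightarrow\,$\ref{it:X0}, through which the oscillating case is also handled for $x>0$. There $\xi$ is approximated by its Esscher transforms, whose Wiener--Hopf factors are identified by analytic continuation. A weak convergence theorem for pssMps issued from $0$ is proved, and the limit is taken in a formula involving the Bernstein-gamma functions of Patie and Savov \cite{PS}. Absorbed processes need a separate recursion for the potentials. The converse is obtained by applying the generator of $\xi$ to truncated exponentials, with an induction on $\lceil\beta\rceil$.

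We use none of these steps. Instead, we prove directly that \ref{it:xi} implies
\begin{equation}\label{eq:bound}
\E_xX_t^\beta\leq K(x+t)^\beta,\qquad x>0,\ t\geq0,
\end{equation}
where $K$ depends only on $\beta$ and the law of $\xi$. This bound can be integrated in $t$ and passes to the limit $x\to0^+$, so it gives the finiteness of all the quantities in the theorem.

The idea behind \eqref{eq:bound} is as follows. Formally, $X^\beta$ has drift $\psi(\beta)X^{\beta-1}$. When $\beta<1$ and $\psi(\beta)>0$, this drift blows up at the origin and Gronwall's lemma does not apply. However, for $\gamma$ slightly smaller than $\beta$ and $c=\psi(\beta)/\psi(\gamma)$, the process $X^\beta-cX^\gamma$ has drift $\psi(\beta)(X^{\beta-1}-X^{\gamma-1})$, which is \emph{negative} near the origin, and the subtracted term is negligible at infinity. The resulting proof is the same for every $\beta>0$, with or without killing, and whatever the behaviour of $\xi$ at infinity. In particular, it applies to oscillating compound Poisson processes, which are included in the statement of \cite[Theorem 1.1]{CLP} but belong to neither of the two cases considered in its proof.

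Let us describe the earlier work on which we draw. Formula \eqref{eq:integer}, and the recursion from which it follows, are due to Bertoin and Yor \cite{BY} under stronger assumptions. Barczy and D\"oring \cite{BD} derived them for processes without positive jumps by localising martingales and applying Fatou's lemma, and our treatment of integer moments is close to theirs. The combination of Dynkin's formula with the lemmas of Gronwall and Fatou is a standard route to moment estimates, see e.g.\ K\"uhn \cite{Kuhn}, and correcting a test function by a term of lower order is a familiar device in Lyapunov function arguments. Isolating a large jump is the classical way to prove the necessity of moment conditions for L\'evy processes, cf.\ Sato \cite[Section 25]{Sato}. Our contribution is to observe that, with the correction above, these tools prove all of Theorem \ref{thm:moments}.

Apart from textbook facts, we quote one result: the criterion of Chaumont, Kyprianou, Pardo and Rivero \cite{CKPR} for the existence of $\P_0$. It is quoted for the same purpose in \cite{CLP}, and it plays no part in any of our moment estimates. The weak convergence theorem and the results on Wiener--Hopf factors in \cite{CLP} are of independent interest, and we do not reprove them.

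\subsection{Organisation of this paper}
Section \ref{sec:basic} collects the facts that we use. Section \ref{sec:estimates} contains the upper bound \eqref{eq:bound} and the lower bound that gives the converse. Theorem \ref{thm:moments} is deduced in Section \ref{sec:proof}.

\section{Basic notions}\label{sec:basic}

Let $\nu$ be the L\'evy measure of $\xi$. Stopping times refer to the usual augmentation $(\calG_s)_{s\geq0}$ of the filtration of $\xi$. By \cite[Theorem 25.17]{Sato}, for $p,s>0$ we have $\EE e^{p\xi_s}=e^{s\psi(p)}$ and
\begin{equation}\label{eq:sato}
\psi(p)<\infty\quad\text{if and only if}\quad\int_{(1,\infty)}e^{py}\,\nu(\od y)<\infty.
\end{equation}
(Killing at rate $q$ only multiplies $\EE e^{p\xi_s}$ by $e^{-qs}$.) Thus both forms of \ref{it:xi} say that $\psi(\beta)<\infty$. In that case $\psi$ is finite and continuous on $(0,\beta]$, by dominated convergence.

Suppose that $\psi(p)<\infty$. Since $\EE[Z_u^p\mid\calG_s]=Z_s^pe^{(u-s)\psi(p)}$ for $u\geq s$, Fubini's theorem shows that $Z_s^p-\psi(p)\int_0^sZ_u^p\ud u$ is a martingale. Optional stopping gives Dynkin's formula: for every bounded stopping time $T$,
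\begin{equation}\label{eq:dynkin}
\EE Z_T^p=x^p+\psi(p)\,\EE\int_0^TZ_s^p\ud s.
\end{equation}
For fixed $R>0$, both expectations are bounded uniformly in $T\leq R$, because $\int_0^R\EE Z_s^p\ud s<\infty$.

Each $\tau_t$ is a stopping time, and $A_{\tau_t\wedge R}=t\wedge A_R$ because $A$ is continuous. The substitution $r=A_s$ therefore gives
\begin{equation}\label{eq:clock}
\int_0^{\tau_t\wedge R}Z_s^{p+1}\ud s=\int_0^{t\wedge A_R}X_r^p\ud r,\qquad p\geq0.
\end{equation}

If $\limsup_{t\to\infty}\xi_t=\infty$ a.s., we denote by $H$ the ascending ladder height process of $\xi$. It is an unkilled subordinator with the same closed range as the running supremum of $\xi$, see \cite[Chapter VI]{Bertoin}. The following criterion is contained in \cite[Theorem 4]{CKPR}; see also Bertoin and Savov \cite[Corollary 4]{BS}.

\begin{theorem}\label{thm:CKPR}
Suppose that $\limsup_{t\to\infty}\xi_t=\infty$ a.s., that $\xi$ is not a compound Poisson process (so that it is not arithmetic), and that $\EE H_1<\infty$. Then $\P_0$ exists.
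\end{theorem}

Whenever $\P_0$ exists, it inherits the scaling property, so neither $\P_0(X_t>0)$ nor $\P_0(X_t\neq X_{t-})$ depends on $t>0$. The first probability is positive, as $X$ is right-continuous and not identically zero. The second vanishes, as a c\`adl\`ag process has at most countably many fixed discontinuities. Hence, for every $t>0$,
\begin{equation}\label{eq:P0}
\P_0(X_t>0)>0\qquad\text{and}\qquad\P_x(X_t\in\cdot\,)\to\P_0(X_t\in\cdot\,)\ \text{ weakly as }x\to0^+.
\end{equation}

\section{Moment estimates}\label{sec:estimates}

\subsection{The upper bound}
The key lemma says that, at the cost of a constant, the time spent by $Z$ below a given level can be deleted from Dynkin's formula.

\begin{lemma}\label{lem:key}
Assume $\psi(\beta)<\infty$. There is a constant $C$, depending only on $\beta$ and the law of $\xi$, such that for all $a\geq x>0$ and all bounded stopping times $T$,
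\[
\EE Z_T^\beta\leq Ca^\beta+C\,\EE\int_0^TZ_s^\beta\ind_{\{Z_s>a\}}\ud s.
\]
\end{lemma}

\begin{proof}
Dividing $Z$ by $a$, we may assume that $a=1$ and $x\leq1$. If $\psi(\beta)\leq0$, then \eqref{eq:dynkin} gives the claim with $C=1$. Otherwise, by continuity, there is $\gamma\in(0,\beta)$ with $\psi(\gamma)>0$. Put $c=\psi(\beta)/\psi(\gamma)>0$. By \eqref{eq:dynkin} with $p=\beta$ and with $p=\gamma$,
\begin{align*}
\EE\big[Z_T^\beta-cZ_T^\gamma\big]&=x^\beta-cx^\gamma+\psi(\beta)\,\EE\int_0^T\big(Z_s^\beta-Z_s^\gamma\big)\ud s\\
&\leq1+\psi(\beta)\,\EE\int_0^TZ_s^\beta\ind_{\{Z_s>1\}}\ud s,
\end{align*}
because $z^\beta\leq z^\gamma$ for $z\in[0,1]$. Since $\gamma<\beta$, the number $b=\sup_{z\geq0}(cz^\gamma-\frac12z^\beta)$ is finite, and the left-hand side is at least $\frac12\EE Z_T^\beta-b$. The claim follows with $C=2\max\{1+b,\psi(\beta)\}$.
\end{proof}

We apply the lemma twice: first at the Lamperti clock, and then at a first passage time.

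\begin{proposition}\label{prop:upper}
Assume $\psi(\beta)<\infty$ and put $K=Ce^C$. Then
\begin{equation}\label{eq:stopped}
\EE Z_{\tau_t\wedge R}^\beta\leq K(x+t)^\beta,\qquad x,R>0,\ t\geq0,
\end{equation}
and \eqref{eq:bound} holds.
\end{proposition}

\begin{proof}
Fix $x$, $R$ and $t$, and let $a=x+t$. The function $m(u)=\EE Z_{\tau_u\wedge R}^\beta$ is bounded, by \eqref{eq:dynkin}. Use Lemma \ref{lem:key} with $T=\tau_u\wedge R$, then the inequality $\ind_{\{Z_s>a\}}\leq Z_s/a$, and then \eqref{eq:clock}. This gives
\[
m(u)\leq Ca^\beta+\frac Ca\,\EE\int_0^{u\wedge A_R}X_r^\beta\ud r\leq Ca^\beta+\frac Ca\int_0^um(r)\ud r,\qquad u\geq0,
\]
where the last step holds because $X_r=Z_{\tau_r\wedge R}$ for $r<A_R$. By Gronwall's lemma, $m(t)\leq Ca^\beta e^{Ct/a}\leq Ka^\beta$, which is \eqref{eq:stopped}. If $t<\zeta$, then $X_t=Z_{\tau_t\wedge R}$ for all large $R$, and otherwise $X_t=0$. Hence \eqref{eq:bound} follows from Fatou's lemma.
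\end{proof}

\begin{corollary}\label{cor:zero}
Assume that $\psi(\beta)<\infty$, that $\limsup_{t\to\infty}\xi_t=\infty$ a.s.\ and that $\xi$ is not a compound Poisson process. Then $\P_0$ exists and \eqref{eq:bound} also holds for $x=0$.
\end{corollary}

\begin{proof}
Let $\sigma$ and $\rho$ be the first times at which $\xi$ and $H$, respectively, enter $(1,\infty)$, so that $\xi_\sigma=H_\rho$. Apply Lemma \ref{lem:key} with $x=1$, $a=e$ and $T=\sigma\wedge R$. The integral vanishes, so Fatou's lemma gives $\EE e^{\beta\xi_\sigma}\leq Ce^\beta$. By Wald's identity, which for a subordinator holds whether or not the mean is finite,
\[
\EE\rho\cdot\EE H_1=\EE H_\rho=\EE\xi_\sigma<\infty.
\]
As $\rho>0$ a.s., we get $\EE H_1<\infty$, and $\P_0$ exists by Theorem \ref{thm:CKPR}. Finally, \eqref{eq:P0} and \eqref{eq:bound} yield $\E_0X_t^\beta\leq\liminf_{x\to0^+}\E_xX_t^\beta\leq Kt^\beta$.
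\end{proof}

\subsection{The lower bound}
A large upward jump slows the clock down, so that $X$ is still at a comparable height at time $t$. This gives the converse.

\begin{proposition}\label{prop:lower}
If $\E_xX_t^\beta<\infty$ for some $x>0$ and $t>0$, then $\psi(\beta)<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:sato} we may assume that $\nu((1,\infty))>0$. Let $N$ be the Poisson process counting the jumps of size greater than $1$ of the unkilled version of $\xi$, and let $S$ and $J$ be the time and the size of the first of them. Let $\eta$ be $\xi$ with all these jumps removed and the killing retained. By the L\'evy--It\^o decomposition, $\eta$, $N$ and $J$ are independent, and the law of $J$ is the normalised restriction of $\nu$ to $(1,\infty)$. In view of \eqref{eq:sato}, we must show that $\EE e^{\beta J}<\infty$.

Since $\eta$ is right-continuous and $\eta_0=0$, we can choose $\delta>0$ so small that $ex\delta\leq t$ and the event
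\[
B=\Big\{\sup_{s\leq2\delta}|\eta_s|\leq1,\ N_\delta=N_{2\delta}=1\Big\}
\]
has positive probability. On $B$ we have $S\leq\delta$, and
\[
Z_s\leq ex\quad\text{for }s<S,\qquad Z_s\geq xe^{J-1}\quad\text{for }S\leq s\leq2\delta.
\]
Define $y$ by $\delta xe^{y-1}=t$. On $B\cap\{J>y\}$ these inequalities give $A_S\leq t<A_{2\delta}$, hence $S\leq\tau_t\leq2\delta$, and hence $X_t\geq xe^{J-1}$. As $B$ is independent of $J$,
\[
(x/e)^\beta\,\PP(B)\,\EE\big[e^{\beta J};J>y\big]\leq\E_xX_t^\beta<\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:moments}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Assume \ref{it:xi}. Proposition \ref{prop:upper} gives \eqref{eq:bound}, and $\int_0^\infty e^{-\lambda t}(x+t)^\beta\ud t<\infty$. Thus \ref{it:X} and \ref{it:V} hold for all values of the parameters. Under the additional assumptions on $\xi$, so do \ref{it:X0} and \ref{it:V0}, by Corollary \ref{cor:zero}.

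For the converse implications, we assume each condition for just one choice of its parameters.

\ref{it:V}$\,\Rightarrow\,$\ref{it:X} and \ref{it:V0}$\,\Rightarrow\,$\ref{it:X0}: an integrable function of $t$ is finite for some $t>0$.

\ref{it:X0}$\,\Rightarrow\,$\ref{it:X}: by the Markov property,
\[
\int_{(0,\infty)}\E_x\big[X_{t/2}^\beta\big]\,\P_0(X_{t/2}\in\od x)\leq\E_0X_t^\beta<\infty.
\]
The measure on the left is non-zero by \eqref{eq:P0}, so the integrand is finite for some $x>0$.

\ref{it:X}$\,\Rightarrow\,$\ref{it:xi}: this is Proposition \ref{prop:lower}. All the equivalences are now proved.

We turn to \eqref{eq:integer}, assuming that $\psi(n+1)<\infty$ and $\zeta=\infty$ a.s. Let $x>0$ and $j\in\{1,\dots,n\}$. By \eqref{eq:dynkin} and \eqref{eq:clock},
\[
\EE Z_{\tau_t\wedge R}^j=x^j+\psi(j)\,\EE\int_0^{t\wedge A_R}X_r^{j-1}\ud r.
\]
As $R\to\infty$, we have $A_R\uparrow\infty$ and $Z_{\tau_t\wedge R}\to X_t$ a.s. The variables $Z_{\tau_t\wedge R}^j$ are uniformly integrable, by \eqref{eq:stopped} with $\beta=n+1$. Using monotone convergence on the right, we obtain
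\[
\E_xX_t^j=x^j+\psi(j)\int_0^t\E_xX_r^{j-1}\ud r.
\]
Starting from $\E_xX_r^0=1$ and integrating $n$ times gives \eqref{eq:integer} for $x>0$. If $\P_0$ exists, we may let $x\to0^+$ in \eqref{eq:integer}, because the law of $X_t$ converges by \eqref{eq:P0} and $\sup_{0<x\leq1}\E_xX_t^{n+1}<\infty$ by \eqref{eq:bound}.
\end{proof}

\begin{remark}
The recursion needs neither the extra moment nor the absence of absorption. Assume only that $\beta\geq1$ and $\psi(\beta)<\infty$. By \eqref{eq:clock}, \eqref{eq:bound} and the inequality $z^{\beta-1}\leq1+z^\beta$,
\[
\int_0^\infty\EE\big[Z_R^\beta;R<\tau_t\big]\ud R=\E_x\int_0^{t\wedge\zeta}X_r^{\beta-1}\ud r<\infty.
\]
Hence $\EE[Z_R^\beta;R<\tau_t]\to0$ along some sequence $R\to\infty$, while $\EE[Z_{\tau_t}^\beta;\tau_t\leq R]$ increases to $\E_xX_t^\beta$. Taking $T=\tau_t\wedge R$ in \eqref{eq:dynkin} and passing to the limit along this sequence, we get
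\[
\E_xX_t^\beta=x^\beta+\psi(\beta)\,\E_x\int_0^{t\wedge\zeta}X_r^{\beta-1}\ud r,\qquad x>0.
\]
In particular, when $\zeta=\infty$ a.s., formula \eqref{eq:integer} holds for $x>0$ as soon as $\EE e^{n\xi_1}<\infty$. By Theorem \ref{thm:moments}, this condition cannot be weakened.
\end{remark}

\end{document}
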